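\documentclass[12pt, reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\PIdeg}{PIdeg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\W}{\mathcal D}

\begin{document}

\title[The modular Gel'fand-Kirillov conjecture]{The Modular Gel'fand-Kirillov Conjecture for Solvable Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic $p>0$. We prove that the enveloping algebra of a completely solvable restricted Lie algebra over $k$ has a Weyl skew field as its division ring of fractions. This establishes the modular Gel'fand-Kirillov conjecture for the Lie algebras of all solvable algebraic groups. We also verify the conjecture for the Zassenhaus algebras, and for some semidirect products that are counterexamples in characteristic zero. For completely solvable Lie algebras that are not restricted, we obtain a Weyl skew field after adjoining central indeterminates.
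\end{abstract}
\maketitle

\section{Introduction}

This paper gives a procedure for simplifying, one variable at a time, the derivations in an iterated skew polynomial ring $k[e_1][e_2;\delta_2]\dotsb[e_d;\delta_d]$ of characteristic $p$. Within the division ring of fractions, each derivation is either removed or turned into a partial derivative. No restriction is placed on $p$, and the main application is to enveloping algebras.

Write $D(\g)$ for the division ring of fractions of the enveloping algebra $U(\g)$. Gel'fand and Kirillov \cite{GK} conjectured that $D(\g)$ is a Weyl skew field whenever $\g$ is an algebraic Lie algebra over an algebraically closed field of characteristic zero. They proved this for nilpotent Lie algebras and in type $A$, and the solvable case was settled by Borho, Gabriel and Rentschler \cite{BGR}, Joseph \cite{Jo}, and McConnell \cite{Mc}. Counterexamples were found by Alev, Ooms and Van den Bergh \cite{AOV}. Premet \cite{Pr} used reduction modulo $p$ to disprove the conjecture for most simple Lie algebras, and the remaining types are treated in a recent preprint of Gavrish \cite{Ga}.

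The {\em modular Gel'fand-Kirillov conjecture} is the same assertion in characteristic $p$, where it can be posed for any restricted Lie algebra; see \cite{Bo} and \cite[1.3]{Pr}. Bois \cite{Bo} proved it for $\mathfrak{gl}_n$, for $\mathfrak{sl}_n$ with $p\nmid n$, and for the Witt algebra. For solvable algebras, the results known to us are weaker. Schue \cite{Sch} showed that if $\g$ is solvable and restricted and $p>2$, then $D(\g)$ has one maximal subfield that is Galois and another that is purely inseparable over the center. Bois and Vernik \cite{BV} extended this to all solvable Lie algebras and to the Zassenhaus algebras. These properties are necessary for $D(\g)$ to be a Weyl skew field, but a three-dimensional example of Alev, Dumas and Lecoutre \cite{ADL} shows that they are not sufficient. One can also reduce the characteristic zero theorem modulo $p$. That applies only to algebras which lift to characteristic zero, and only outside a finite set of primes depending on the lift. To our knowledge, even the nilpotent case of the modular conjecture has remained open. We prove the conjecture for every completely solvable restricted Lie algebra.

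The classical proofs rely on two facts that fail in characteristic $p$. The first is that a locally nilpotent derivation can be exponentiated. The second is that derivations of a Weyl algebra are inner. Indeed, if $[x,y]=1$, the derivation with $x\mapsto y^{p-1}$ and $y\mapsto 0$ sends the central element $x^p$ to $-1$, so it is not inner even on the division ring of fractions. We replace the exponential by a truncated Taylor series. To deal with the second problem, we correct each new pair of Weyl generators so that their $p$-th powers are killed by all the derivations still to come.

The rest of this section fixes conventions and records some standard facts. The second section straightens a derivation of a rational function field while keeping a family of other derivations triangular. The third section treats one skew polynomial extension, and the fourth iterates that step to prove the main theorem and the conjecture (Theorem \ref{main} and Corollary \ref{lie}). The fifth section contains examples, including some that are not solvable. The last section drops the assumption that $\g$ is restricted, and closes with a question.

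Throughout, $k$ is a field of characteristic $p>0$, assumed algebraically closed only where we say so. We use the following conventions:
\begin{itemize}
\item rings, homomorphisms and derivations are over $k$;
\item multiplication in $R[e;\delta]$ obeys $er=re+\delta(r)$;
\item Lie algebras and their modules are finite dimensional, and algebraic groups are affine;
\item $\g$ is {\em completely solvable} if it has ideals $0=\g_0\subset\g_1\subset\dotsb\subset\g_d=\g$ with $\dim\g_i=i$.
\end{itemize}
Background on restricted Lie algebras can be found in \cite{SF}.

\begin{definition}
Let $A_{n,s}(k)$ be the algebra with generators $x_1,\dotsc,x_n$, $y_1,\dotsc,y_n$, $z_1,\dotsc,z_s$, in which $[x_i,y_i]=1$ for all $i$ and every other pair of generators commutes. We call these the {\em Weyl relations}. The division algebras $\W_{n,s}(k)=\Fract A_{n,s}(k)$, for $n,s\ge0$, are the {\em Weyl skew fields}.
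\end{definition}

The center of $A_{n,s}(k)$ is the polynomial ring in the $x_i^p$, $y_i^p$ and $z_j$, and $A_{n,s}(k)$ is free of rank $p^{2n}$ over it \cite{Re}. So $\W_{n,s}(k)$ has PI degree $p^n$, and its center is purely transcendental of degree $2n+s$.

We need two classical identities for a derivation $\delta$ of a commutative algebra $F$ and an element $v\in F$. The first is due to Hochschild \cite[Theorem 25.5]{Ma}. The second, due to Jacobson \cite[Section 1.3]{Ja}, holds in $F[X;\delta]$:
\begin{align}
(v\delta)^p&=v^p\delta^p+(v\delta)^{p-1}(v)\,\delta,\label{hoch}\\
(X+v)^p&=X^p+\delta^{p-1}(v)+v^p.\label{jac}
\end{align}
Weyl skew fields will be recognized by the following criterion, a variant of \cite[Lemma 1.2.3]{Bo}.

\begin{lemma}\label{recog}
Let $D$ be generated as a division algebra by elements $x_1,\dotsc,x_n$, $y_1,\dotsc,y_n$, $z_1,\dotsc,z_s$ satisfying the Weyl relations. If the center of $D$ has transcendence degree at least $2n+s$ over $k$, then these elements define an isomorphism $\W_{n,s}(k)\to D$.
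\end{lemma}

\begin{proof}
Let $\phi:A_{n,s}(k)\to D$ be the resulting homomorphism, and let $Z$ be the center of $A_{n,s}(k)$. The field $L=\Fract\phi(Z)$ commutes with the generators, so it is central in $D$. The domain $L\,\phi(A_{n,s}(k))$ is finite dimensional over $L$. Hence it is a division algebra, and equals $D$. It follows that $L$ has transcendence degree at least $2n+s$, so $\phi$ is injective on $Z$. Inverting the nonzero elements of $Z$ extends $\phi$ to a surjection from the division algebra $\W_{n,s}(k)$ onto $D$.
\end{proof}

\section{Triangular Derivations}

This section is commutative. Its results will be applied to the center of a division algebra.

\begin{definition}
Let $K\subseteq F$ be fields, and let $\Theta$ be a set of derivations of $F$ that vanish on $K$. For $z_1,\dotsc,z_s\in F$, put $F_j=K(z_1,\dotsc,z_j)$ and $F_0=K$. The sequence $z_1,\dotsc,z_s$ is {\em $\Theta$-triangular over $K$} if
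\[
\theta(z_j)\in F_{j-1}z_j+F_{j-1}\qquad\text{for all }\theta\in\Theta\text{ and all }j.
\]
In this case every $F_j$ is stable under $\Theta$.
\end{definition}

The operator $\pi$ below is the one that Katz uses to prove Cartier's descent theorem \cite[Theorem 5.1]{Ka}.

\begin{lemma}\label{taylor}
Let $\delta$ be a derivation of a field $F$ with $\delta^p\in F\delta$, and let $y\in F$ satisfy $\delta(y)\ne0$. Put $\partial=\delta(y)^{-1}\delta$ and
\[
\pi(f)=\sum_{i=0}^{p-1}\frac{(-y)^i}{i!}\,\partial^i(f)\qquad(f\in F).
\]
Then $\partial^p=0$ and $\partial\pi=0$, and every $f\in F$ satisfies
\begin{equation}\label{expand}
f=\sum_{j=0}^{p-1}\frac{y^j}{j!}\,\pi\bigl(\partial^j(f)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hoch}, $\partial^p=a\partial$ for some $a\in F$. Since $\partial(y)=1$, evaluation at $y$ gives $a=0$. The sum for $\partial\pi(f)$ telescopes to $(-y)^{p-1}\partial^p(f)/(p-1)!$, which is zero. Finally, since $\partial^p=0$, the right side of \eqref{expand} is
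\[
\sum_{m=0}^{p-1}\Bigl(\sum_{i+j=m}\frac{(-1)^i}{i!\,j!}\Bigr)y^m\partial^m(f),
\]
and the inner sum vanishes for $0<m<p$.
\end{proof}

The next result is an infinitesimal relative of Miyata's theorem on invariants of triangular groups \cite{Mi}. Its second part is what allows it to be used repeatedly.

\begin{proposition}\label{straight}
Let $F=K(z_1,\dotsc,z_s)$, where $z_1,\dotsc,z_s$ are algebraically independent and $\Theta$-triangular over $K$. Let $\delta\in\Theta$ be nonzero, and suppose that
\[
\delta^p\in F\delta\qquad\text{and}\qquad[\theta,\delta]\in F\delta\quad\text{for all }\theta\in\Theta.
\]
Then there are $y,w_1,\dotsc,w_{s-1}\in F$ such that

{\rm (1)} $F=K(y,w_1,\dotsc,w_{s-1})$, with $\delta(y)\ne0$ and $\delta(w_j)=0$ for all $j$;

{\rm (2)} the sequence $w_1,\dotsc,w_{s-1}$ is $\Theta$-triangular over $K(y^p)$.
\end{proposition}

\begin{proof}
The field $E=\ker\delta$ is stable under $\Theta$, because $\delta\theta(f)=\theta\delta(f)-[\theta,\delta](f)=0$ for $f\in E$.

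(1) Let $m$ be the least index with $\delta(z_m)\ne0$. Put $y=z_m$, put $w_j=z_j$ for $j<m$, and define $\partial$ and $\pi$ as in Lemma \ref{taylor}. For $m\le j\le s-1$, consider the two-dimensional $F_j$-space
\[
N_j=F_jz_{j+1}+F_j.
\]
It is stable under $\Theta$. Since $y$ and $\delta(y)$ lie in $F_j$, it is also stable under $\partial$ and $\pi$. By \eqref{expand}, $z_{j+1}$ is an $F_j$-linear combination of elements of $N_j\cap E$. At least one of these elements lies outside $F_j$, and we take it to be $w_j$. Then $N_j=F_jw_j+F_j$, so $F_{j+1}=F_j(w_j)$. Consequently
\begin{equation}\label{tower}
F_j=K(y,w_1,\dotsc,w_{j-1})\qquad\text{for }m\le j\le s,
\end{equation}
which proves (1).

(2) Every derivation of $F$ kills $y^p$, so $\Theta$ vanishes on $K(y^p)$. Put $L_j=K(y^p,w_1,\dotsc,w_j)$, a subfield of $E$. We must show that $\theta(w_j)\in L_{j-1}w_j+L_{j-1}$ for $\theta\in\Theta$. If $j<m$, this follows from $F_{j-1}\subseteq L_{j-1}$.

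Let $j\ge m$. By \eqref{tower}, $F_j=L_{j-1}(y)$, where $y^p\in L_{j-1}$ and $y\notin E$. Thus $[F_j:L_{j-1}]=p$, and the proper intermediate field $F_j\cap E$ equals $L_{j-1}$. Since $\theta(w_j)\in N_j$, we may write $\theta(w_j)=aw_j+b$ with $a,b\in F_j$. Both $w_j$ and $\theta(w_j)$ lie in $E$, so
\[
0=\delta(a)w_j+\delta(b).
\]
Here $\delta(a),\delta(b)\in F_j$ and $w_j\notin F_j$. Therefore $a,b\in F_j\cap E=L_{j-1}$.
\end{proof}

\section{Adjoining One Variable}

We first name the data that will be carried from each step to the next.

\begin{definition}
Let $D$ be a division algebra and $\Theta$ a set of derivations of $D$. A {\em $\Theta$-frame of type $(n,s)$} consists of elements $x_1,\dotsc,x_n$, $y_1,\dotsc,y_n$, $z_1,\dotsc,z_s$ that define an isomorphism $\W_{n,s}(k)\to D$ and satisfy two conditions:
\begin{itemize}
\item[(a)] $\Theta$ vanishes on $K=k(x_1^p,\dotsc,x_n^p,y_1^p,\dotsc,y_n^p)$;
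\item[(b)] the sequence $z_1,\dotsc,z_s$ is $\Theta$-triangular over $K$.
\end{itemize}
\end{definition}

For the rest of this section, $D$ is a division algebra, $B=D[e;\delta]$, and $\widehat D=\Fract B$. We fix a set $\Theta$ of derivations of $B$ that contains $\ad e$, and extend its members to $\widehat D$. We assume:
\begin{itemize}
\item[(H1)] $\theta(D)\subseteq D$ and $\theta(e)\in ke+D$ for all $\theta\in\Theta$;
\item[(H2)] for some $\mu\in k$ and $r\in D$, the element $\xi=e^p-\mu e-r$ is central in $B$ and is killed by $\Theta$;
\item[(H3)] $D$ has a $\Theta$-frame of type $(n,s)$.
\end{itemize}
Fix such a frame, and let $A$ be the division subalgebra generated by the $x_i$ and $y_i$. Then $A$ is central and finite dimensional over $K$, the center of $D$ is $F=K(z_1,\dotsc,z_s)$, and $D=A\otimes_KF$.

We begin by subtracting an inner derivation, as in the characteristic zero theory \cite[Section 4.6]{Di}. Condition (a) makes this possible.

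\begin{lemma}\label{inner}
There is $u\in D$ such that $t=e-u$ commutes with $A$. We have $[t,f]=\delta(f)$ for $f\in F$, and the centralizer of $A$ in $B$ is the skew polynomial ring $F[t;\delta]$.
\end{lemma}

\begin{proof}
Since $\ad e\in\Theta$, the restriction $\delta|_A:A\to D$ is a $K$-linear derivation. The central simple $K$-algebra $A$ is separable, so there is $u\in D$ with $\delta(a)=[u,a]$ for all $a\in A$ \cite[Chapter 11]{Pi}. Then $t=e-u$ commutes with $A$, and $[t,f]=\delta(f)$ because $u$ commutes with $F$. The powers of $t$ are a basis of $B$ over $D$. An element $\sum b_it^i$ commutes with $A$ exactly when each $b_i$ does, that is, when each $b_i$ lies in $F$.
\end{proof}

\begin{proposition}\label{central}
If $\delta(F)=0$, then $\widehat D$ has a $\Theta$-frame of type $(n,s+1)$.
\end{proposition}

\begin{proof}
The element $t$ commutes with $A$ and $F$, so $B=D[t]$ is a polynomial ring in a central variable. For $\theta\in\Theta$, (H1) gives $\theta(t)=\lambda t+b$ with $\lambda\in k$ and $b\in D$. Derivations preserve the center of $B$, so $b\in F$. We obtain the frame by appending $z_{s+1}=t$.
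\end{proof}

Now suppose that $\delta(F)\ne0$. Inner derivations of $D$ vanish on $F$. Hence the identities $(\ad e)^p=\mu\ad e+\ad r$ and $[\theta,\ad e]=\ad\theta(e)$ show that, as derivations of $F$,
\[
\delta^p=\mu\delta\qquad\text{and}\qquad[\theta,\delta]\in k\delta\quad(\theta\in\Theta).
\]
So Proposition \ref{straight} supplies elements $y,w_1,\dotsc,w_{s-1}\in F$. Put
\[
c=\delta(y),\qquad \partial=c^{-1}\delta|_F,\qquad X_0=c^{-1}t.
\]
Then $F[t;\delta]=F[X_0;\partial]$ and $[X_0,y]=1$. Nothing so far ensures that $\Theta$ kills $X_0^p$, and we now correct this.

\begin{lemma}\label{correct}
There is $v\in F$ such that $\Theta$ kills $(X_0+v)^p$.
\end{lemma}

\begin{proof}
By Lemma \ref{taylor}, $\partial^p=0$, so $X_0^p$ is central in $F[X_0;\partial]$. The element $c^p$ is central there too. By Lemma \ref{inner}, $\xi$ belongs to $F[t;\delta]$, and it is monic of degree $p$ in $t$. The leading term of $X_0^p$ is $c^{-p}t^p$. Therefore
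\[
h=c^{-p}\xi-X_0^p
\]
is a central element of $F[X_0;\partial]$ of degree less than $p$. Writing $h=\sum_{i<p}h_iX_0^i$, we find $0=[h,y]=\sum_{0<i<p}ih_iX_0^{i-1}$. Thus $h\in F$, and $\partial(h)=[X_0,h]=0$.

Take $v=-hy^{p-1}$. Then $\partial^{p-1}(v)=-(p-1)!\,h=h$, and \eqref{jac} gives
\[
(X_0+v)^p=X_0^p+h+v^p=c^{-p}\xi+v^p.
\]
Each $\theta\in\Theta$ restricts to a derivation of the commutative field $F$, so it kills $c^{-p}$ and $v^p$. It kills $\xi$ by (H2).
\end{proof}

\begin{proposition}\label{pair}
If $\delta(F)\ne0$, then $\widehat D$ has a $\Theta$-frame of type $(n+1,s-1)$.
\end{proposition}

\begin{proof}
Put $x_{n+1}=X_0+v$ and $y_{n+1}=y$, and replace the $z_j$ by $w_1,\dotsc,w_{s-1}$. The new elements commute with $A$. Also $[x_{n+1},y]=\partial(y)=1$ and $[x_{n+1},w_j]=\partial(w_j)=0$, so the Weyl relations hold. The division algebra generated by the new family contains $A$ and $F=K(y,w_1,\dotsc,w_{s-1})$. It therefore contains $D$ and $e=c(x_{n+1}-v)+u$, and equals $\widehat D$.

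The center of $\widehat D$ contains the field $K(y^p,w_1,\dotsc,w_{s-1})$, of transcendence degree $2n+s$. It also contains $\xi$, which has positive degree in $e$ and so is transcendental over that field. By Lemma \ref{recog}, the new family defines an isomorphism $\W_{n+1,s-1}(k)\to\widehat D$.

By Lemma \ref{correct}, $\Theta$ vanishes on $K'=K(x_{n+1}^p,y^p)$, which is condition (a). The sequence $w_1,\dotsc,w_{s-1}$ is $\Theta$-triangular over $K(y^p)$, hence over $K'$, which is condition (b).
\end{proof}

Propositions \ref{central} and \ref{pair} together give the inductive step.

\begin{theorem}\label{step}
Let $D$ be a division algebra, and let $\Theta$ be a set of derivations of $D[e;\delta]$ that contains $\ad e$ and satisfies {\rm (H1)--(H3)}. Then $\Fract D[e;\delta]$ has a $\Theta$-frame. Its type is $(n,s+1)$ if $\delta$ vanishes on the center of $D$, and $(n+1,s-1)$ otherwise.
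\end{theorem}

\section{Main Theorem}

To iterate Theorem \ref{step} in an enveloping algebra, we need a basis adapted to both the bracket and the $p$-map. The following standard fact provides one.

\begin{lemma}\label{flag}
Let $k$ be algebraically closed. A completely solvable restricted Lie algebra $\g$ has restricted ideals $0=\g_0\subset\dotsb\subset\g_d=\g$ with $\dim\g_i=i$.
\end{lemma}

\begin{proof}
The hypotheses pass to quotients by restricted ideals, so it suffices to find a one-dimensional restricted ideal when $\g\ne0$. Let $\mathfrak z$ be the center of $\g$. The $p$-map restricts to a $p$-semilinear endomorphism of $\mathfrak z$. If $\mathfrak z\neq0$, this endomorphism either kills a nonzero vector $a$, or is bijective and, as $k$ is algebraically closed, fixes a nonzero vector $a$ \cite[Section 2.3]{SF}. In both cases $ka$ is a restricted ideal. If $\mathfrak z=0$, choose a one-dimensional ideal $ka$. Then $(\ad a)^2=0$, so $a^{[p]}\in\mathfrak z=0$.
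\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field of characteristic $p>0$, let
\[
R=k[e_1][e_2;\delta_2]\dotsb[e_d;\delta_d],
\]
and let $R_i$ be the subalgebra generated by $e_1,\dotsc,e_i$, with $R_0=k$. Assume that

{\rm (i)} $\delta_j(e_i)\in ke_i+R_{i-1}$ whenever $i<j$;

{\rm (ii)} for each $i$ there are $\mu_i\in k$ and $r_i\in R_{i-1}$ such that $e_i^p-\mu_ie_i-r_i$ is central in $R$.

Then $\Fract R\cong\W_{n,s}(k)$, where $p^n=\PIdeg R$ and $2n+s=d$.
\end{theorem}

\begin{proof}
Let $\Theta=\{\ad e_1,\dotsc,\ad e_d\}$. For all $i$ and $j$ we have
\begin{equation}\label{tri}
[e_j,e_i]\in ke_i+R_{i-1}.
\end{equation}
For $j>i$ this is (i), and for $j<i$ it holds because $[e_j,e_i]=-\delta_i(e_j)\in R_{i-1}$. So $\Theta$ preserves each $R_i$ and each $D_i=\Fract R_i$.

We claim that $D_i$ has a $\Theta$-frame of some type $(n_i,s_i)$ with $2n_i+s_i=i$. The empty frame serves for $D_0=k$. Suppose the claim holds for $D_{i-1}$, and consider $D_{i-1}[e_i;\delta_i]$, whose division ring of fractions is $D_i$. Condition (H1) follows from \eqref{tri}, condition (H2) from (ii), and (H3) is the induction hypothesis. Theorem \ref{step} now gives the claim for $D_i$. The case $i=d$ is the required isomorphism, and comparing PI degrees identifies $n$.
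\end{proof}

\begin{corollary}\label{lie}
Let $k$ be algebraically closed, and let $\g$ be a completely solvable restricted Lie algebra over $k$. Then
\[
D(\g)\cong\W_{n,s}(k),\qquad\text{where } p^n=\PIdeg U(\g)\text{ and }2n+s=\dim\g.
\]
In particular, this holds for the Lie algebra of every solvable algebraic group and for every nilpotent restricted Lie algebra.
\end{corollary}

\begin{proof}
Take the flag of Lemma \ref{flag} and choose $e_i\in\g_i\setminus\g_{i-1}$. By the Poincar\'e-Birkhoff-Witt theorem, $U(\g)=k[e_1][e_2;\ad e_2]\dotsb[e_d;\ad e_d]$. Condition (i) holds because $\g_i$ is an ideal. Condition (ii) holds because $e_i^p-e_i^{[p]}$ is central and $e_i^{[p]}\in ke_i+\g_{i-1}$. The algebras in the last sentence are completely solvable, by the Lie-Kolchin theorem in the first case and by refining the lower central series in the second.
\end{proof}

It follows that the center of $D(\g)$ is purely transcendental over $k$, and that $D(\g)$ is a tensor product of $n$ cyclic algebras of degree $p$ over its center.

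For an illustration, let $\g$ have basis $e_1,\dotsc,e_4$ and nonzero brackets given by
\[
[e_3,e_2]=e_1,\qquad[e_4,e_1]=2e_1,\qquad[e_4,e_2]=e_2,\qquad[e_4,e_3]=e_3,
\]
with $e_4^{[p]}=e_4$ and $e_i^{[p]}=0$ for $i\le3$. The first three steps produce $x_1=e_1^{-1}e_3$, $y_1=e_2$ and $z_1=e_1$. At the fourth step we may take $t=e_4-y_1x_1$, and $[t,z_1]=2z_1$. If $p=2$, then $t$ is central and $D(\g)\cong\W_{1,2}(k)$. If $p$ is odd, then $D(\g)\cong\W_{2,0}(k)$, and the construction gives
\[
x_2=(2e_1)^{-1}(e_4-y_1x_1-x_1^py_1^p),\qquad y_2=e_1.
\]
The term $x_1^py_1^p$ comes from Lemma \ref{correct}.

\section{Examples}

The first example is a direct application of the main theorem. The other two concern Lie algebras that are not solvable, and for them $k$ is algebraically closed.

\subsection{Borel subalgebras and their nilradicals}

Let $T\ltimes N$ be a Borel subgroup of a split reductive group over $k$, with $T$ a split torus. List root vectors $e_\alpha$ for the positive roots in order of decreasing height, and follow them by a basis of $\Lie T$ whose members satisfy $h^{[p]}=h$. Since $e_\alpha^{[p]}=0$, this list satisfies (i) and (ii). So $D(\Lie N)$ and $D(\Lie(T\ltimes N))$ are Weyl skew fields over $k$. This includes all bad primes, and the case $k=\mathbb F_p$.

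\subsection{The Zassenhaus algebras; $W(1,m)$}

Let $p>2$. Let $\mathcal O$ be the divided power algebra of dimension $p^m$ in one variable, with maximal ideal $\mathfrak m$ and standard derivation $\partial$. The Zassenhaus algebra is the simple Lie algebra $W(1,m)=\mathcal O\partial$. Its subalgebra $\h=\mathfrak m\partial$ is completely solvable, since the terms of the degree filtration form a complete flag of ideals. For $f\in\mathfrak m$ we have $f^p=0$, so $(f\partial)^p\in\h$ by \eqref{hoch}. Thus $\h$ is restricted.

Bois and Vernik \cite[proof of 2.2.2]{BV} show, using a central element found by Ermolaev, that $D(W(1,m))=D(\h)(z)$ for a central indeterminate $z$. By Corollary \ref{lie}, $D(W(1,m))$ is therefore a Weyl skew field for every $m$. The case $m=1$ is due to Bois \cite{Bo}.

\subsection{The semidirect products of Alev, Ooms and Van den Bergh}

Let $G$ be a connected algebraic group, let $\s=\Lie G$, and regard a rational $G$-module $V$ as an abelian ideal of $\s\ltimes V$. Recall that $G$ is {\em special} if every $G$-torsor over a field is trivial, as is the case for $SL_n$ and $Sp_{2n}$. Over $\mathbb C$, it is proved in \cite{AOV} that $D(\s\ltimes V)$ is not a Weyl skew field when $G$ is semisimple and not special and $V$ has trivial generic stabilizer. Taking $G=PGL_n$ gives the counterexamples $\mathfrak{sl}_n\ltimes\mathfrak{sl}_n^{\oplus m}$ for $n,m\ge2$. We show that the outcome can be different in characteristic $p$, again because derivations kill $p$-th powers.

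We say that $\s$ acts {\em generically freely} on $V^*$ if some point of $V^*$ has zero stabilizer in $\s$. Such points then form a dense open set. As in \cite{AOV}, we view the elements of $\s$ as vector fields on $V^*$.

\begin{lemma}\label{foliate}
Suppose that $\s$ acts generically freely on $V^*$, and let $r=\dim\s$. Suppose that $k(V^*)=k(y_1,\dotsc,y_r,w_1,\dotsc,w_s)$, where $r+s=\dim V$ and $\s$ kills every $w_j$. Then $D(\s\ltimes V)\cong\W_{r,s}(k)$.
\end{lemma}

\begin{proof}
The field $L=k(V^*)=\Fract U(V)$ lies in $D(\s\ltimes V)$, and the left $L$-span $L\s$ is closed under commutators. Restricting inner derivations to $L$ gives an $L$-linear Lie homomorphism $L\s\to\Der_{k(w_1,\dotsc,w_s)}(L)$. By generic freeness, a basis of $\s$ has $L$-independent images. Both spaces thus have dimension $r$, and the map is bijective. Let $x_i$ be the preimage of $\partial/\partial y_i$. The elements $x_i,y_i,w_j$ satisfy the Weyl relations and generate $D(\s\ltimes V)$. The $p$-center has transcendence degree $\dim(\s\ltimes V)=2r+s$, so Lemma \ref{recog} applies.
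\end{proof}

\begin{proposition}
If $p$ is odd, then $D\bigl(\mathfrak{sl}_2\ltimes(\mathfrak{sl}_2\oplus\mathfrak{sl}_2)\bigr)\cong\W_{3,3}(k)$.
\end{proposition}

\begin{proof}
Use the trace form to identify $V^*$ with the space of pairs
\[
u=\begin{pmatrix}u_1&u_2\\u_3&-u_1\end{pmatrix},\qquad v=\begin{pmatrix}v_1&v_2\\v_3&-v_1\end{pmatrix}.
\]
A linearly independent pair has zero centralizer in $\mathfrak{sl}_2$, so the action is generically free. The functions $\alpha=\frac12{\rm tr}(u^2)$, $\beta=\frac12{\rm tr}(uv)$, $\gamma=\frac12{\rm tr}(v^2)$ and $\Delta=\alpha\gamma-\beta^2$ are invariant. Put
\[
\rho=v_2/u_2,\qquad b=v_1-\rho u_1,\qquad a=\rho\alpha-\beta.
\]
The matrix $v-\rho u$ is triangular with diagonal entries $\pm b$. Hence $b^2=\gamma-2\rho\beta+\rho^2\alpha$, and so $\alpha b^2=\Delta+a^2$. Consider
\[
w=\alpha^{(p-1)/2}\,b^p=(\Delta+a^2)^{(p-1)/2}\,b.
\]
The first expression shows that $\mathfrak{sl}_2$ kills $w$. The second shows that the field $k(u_1,u_2,a,\beta,\Delta,w)$ contains $b$. It then contains, in turn,
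\[
\alpha=\frac{\Delta+a^2}{b^2},\quad u_3=\frac{\alpha-u_1^2}{u_2},\quad\rho=\frac{a+\beta}{\alpha},\quad v_2=\rho u_2,\quad v_1=b+\rho u_1,
\]
and $v_3=(2\beta-2u_1v_1-u_3v_2)/u_2$. So it equals $k(V^*)$. Apply Lemma \ref{foliate} with $(y_1,y_2,y_3)=(u_1,u_2,a)$ and $(w_1,w_2,w_3)=(\beta,\Delta,w)$.
\end{proof}

Thus an algebraic Lie algebra defined over $\mathbb Z$ can satisfy the conjecture in every odd characteristic and fail it over $\mathbb C$. For larger modules, the ``no-name'' method of invariant theory can be applied to the Frobenius kernel $G_1$ of $G$.

\begin{proposition}
Let $G$ be special, and let $V=V_1\oplus V_2$ be a direct sum of rational $G$-modules. If $\s$ acts generically freely on $V_1^*$ and $\dim V_2\ge\dim G$, then $D(\s\ltimes V)$ is a Weyl skew field.
\end{proposition}

\begin{proof}
Choose a nonempty affine open set $X\subseteq V_1^*$ on which all stabilizers in $\s$ vanish. The infinitesimal group scheme $G_1$ acts freely on $X$, so $X\to X/G_1$ is a $G_1$-torsor \cite[Section 12]{Mu}. The induced $G$-torsor is trivial at the generic point. This gives a $G_1$-equivariant rational map $\varphi:X\dashrightarrow G$, where $G_1$ acts on $G$ by left translation.

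Let a subscript $0$ indicate that a variety carries the trivial action. Since $G$ is a rational variety \cite[14.14]{Bor}, $(V_2^*)_0$ is birational to $G_0\times\mathbb A^l_0$, where $l=\dim V_2-\dim G$. We also have the $G_1$-equivariant birational maps
\begin{align*}
X\times V_2^*&\dashrightarrow X\times(V_2^*)_0,&(x,v)&\mapsto(x,\varphi(x)^{-1}v),\\
X\times G_0&\dashrightarrow V_1^*\times G,&(x,g)&\mapsto(x,\varphi(x)g),\\
V_1^*\times G&\longrightarrow(V_1^*)_0\times G,&(x,g)&\mapsto(g^{-1}x,g).
\end{align*}
Together they show that $V^*$ is $G_1$-equivariantly birational to $G\times\mathbb A_0^s$, where $s=\dim V-\dim G$. Apply Lemma \ref{foliate} to rational coordinates $y_i$ on $G$ and coordinates $w_j$ on $\mathbb A^s$.
\end{proof}

For instance, the conjecture holds for $\mathfrak{sl}_n\ltimes\mathfrak{sl}_n^{\oplus m}$ whenever $m\ge3$ and $p\nmid n$. Here we take $G=SL_n$ and $V_1=\mathfrak{sl}_n^{\oplus2}$, noting that only scalars commute with both the nilpotent Jordan block of size $n$ and its transpose.

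\section{Lie Algebras That Are Not Restricted}

Let $k$ be algebraically closed. For a division algebra $D$, we write $D(t_1,\dotsc,t_m)$ for the division ring of fractions of the polynomial ring in $m$ central indeterminates. Two division algebras are {\em stably isomorphic} if they become isomorphic after finitely many central indeterminates are adjoined to each.

\begin{theorem}\label{stable}
Let $\g$ be any completely solvable Lie algebra over $k$. Let $\widetilde\g$ be a finite dimensional $p$-envelope of $\g$, and put $m=\dim\widetilde\g-\dim\g$. Then
\[
D(\g)(t_1,\dotsc,t_m)\cong\W_{n,s}(k),
\]
where $p^n=\PIdeg U(\g)$ and $2n+s=\dim\g+m$.
\end{theorem}

\begin{proof}
Such an envelope exists by \cite[Section 2.5]{SF}, and it is spanned by the iterated $p$-th powers of elements of $\g$. Since $\ad(a^{[p]})=(\ad a)^p$, every ideal of $\g$ is an ideal of $\widetilde\g$, and $[\widetilde\g,\widetilde\g]\subseteq\g$. So $\widetilde\g$ is completely solvable. By \cite[2.1.4]{BV}, $U(\widetilde\g)$ is isomorphic to the polynomial ring $U(\g)[t_1,\dotsc,t_m]$. Now apply Corollary \ref{lie} to $\widetilde\g$.
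\end{proof}

Central indeterminates do not change the PI degree, so we obtain a classification.

\begin{corollary}
For completely solvable Lie algebras $\g$ and $\g'$ over $k$, the division algebras $D(\g)$ and $D(\g')$ are stably isomorphic if and only if $\PIdeg U(\g)=\PIdeg U(\g')$.
\end{corollary}

The indeterminates in Theorem \ref{stable} cannot always be omitted. For $\lambda\in k\setminus\mathbb F_p$, let $\g_\lambda$ have basis $a,b,h$ with $[h,a]=a$, $[h,b]=\lambda b$ and $[a,b]=0$. By \cite[Lemma 2.7]{ADL}, $D(\g_\lambda)$ has PI degree $p^2$. Its center has transcendence degree $3$, so it is not a Weyl skew field. This also shows that hypothesis (ii) cannot be dropped from Theorem \ref{main}. On the other hand, adjoining $h^{[p]}$ gives a four-dimensional $p$-envelope, and hence $D(\g_\lambda)(t)\cong\W_{2,0}(k)$.

The obstruction in this example is numerical, and we do not know whether there are others.

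\begin{question}
Let $\g$ be completely solvable, with $\PIdeg U(\g)=p^n$ and $2n\le\dim\g$. Must $D(\g)$ be a Weyl skew field?
\end{question}

\end{document}
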